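\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\conv}{conv}

\newcommand{\arcs}[4]{%
\begin{tikzpicture}[x=4mm,y=4mm,baseline=0pt]
\foreach \k in {1,2,3,4} {\fill (\k,0) circle (1pt);}
\draw[->] (#1,0.15) to[out=90,in=90] (#2,0.15);
\draw[->] (#3,0.15) to[out=90,in=90] (#4,0.15);
\end{tikzpicture}}

\begin{document}

\title[Uniform flag triangulations of the root polytope]
{A short proof of the classification of uniform flag triangulations
of the full root polytope of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ehrenborg, Hetyei and Readdy classified the uniform flag triangulations
of the boundary of the full root polytope of type~$A$. We give a short,
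self-contained proof of their theorem that does not use matching
ensembles. One explicit weight function shows that the simplices cover
the boundary, and a count of the arrows passing over a point shows that
they do not overlap. The proof also shows that all these triangulations
are regular, and it explains why their refined face numbers are constant
on each class.
\end{abstract}

\maketitle

\section{Introduction}

Several well-known triangulations of root polytopes are described by
saying which pairs of roots, drawn as arrows on a line, may cross or
nest. Gelfand, Graev and Postnikov~\cite{GGP} gave two such
triangulations for the positive roots of type~$A$. Ehrenborg, Hetyei and
Readdy~\cite{EHR1} found one for the full root polytope that realizes
Simion's type~$B$ associahedron. In~\cite{EHR} the same authors determined
all rules of this kind that triangulate the boundary of the full root
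polytope, and sorted them into the lex, revlex and Simion classes.

Their proof, the only one we know of, rests on the theorem of Oh and
Yoo~\cite{OY} that triangulations of a product of two simplices
correspond to matching ensembles. To apply it, they construct a matching
for any given tails and heads, prove that it is unique, and verify a
linkage axiom. These three steps are carried out separately for five
families of rules.

In this paper we prove the classification directly from the definition of
a triangulation. The key tool is the weight
function~\eqref{equation_weight}, for which the diagonal selected in each
square face is always the lighter one. It replaces the Oh--Yoo theorem,
the construction of the matchings and the linkage axiom, in all classes
at once. Only the uniqueness of the matchings remains, and this follows
quickly once we know which nodes lie on forward arrows.

No outside result is needed, but several ideas are borrowed.
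From~\cite{EHR} we take the terminology, the two symmetries, the
configurations in the necessity proof, and the lattice path of a
matching. The descriptions of the forward arrows that we derive in
Lemma~\ref{lemma_forward} also appear there. Lemma~\ref{lemma_cycle} is
one direction of Postnikov's alternating cycle
criterion~\cite[Lemma~12.6]{Postnikov}. Lowering a weight by exchanging
pairs is the usual reduction argument for toric Gr\"obner
bases~\cite{Sturmfels}. Santos, Stump and Welker~\cite{SSW} recognize
triangulations by unique decomposition and test regularity on pairs of
vertices. Ceballos, Padrol and Sarmiento~\cite{CPS} use that test to give
weights for the cyclohedral triangulation, which projects to the
triangulation of~\cite{EHR1}.

Section~\ref{section_preliminaries} fixes notation. In
Section~\ref{section_classification} we state the theorem and prove
necessity, and in Section~\ref{section_sufficiency} we prove sufficiency.
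Section~\ref{section_consequences}, which is not part of the proof, draws
two consequences. Some remarks close the paper.

\section{Preliminaries}
\label{section_preliminaries}

\subsection{The root polytope}

Let $V_n$ be the set of ordered pairs $(i,j)$ of distinct {\em nodes}
from $\{1,2,\ldots,n+1\}$. We call $(i,j)$ an {\em arrow} with
{\em tail}~$i$ and {\em head}~$j$, and identify it with the vector
$e_j-e_i\in\mathbb{R}^{n+1}$. It is {\em forward} if $i<j$ and
{\em backward} otherwise. The {\em full root polytope} is
$P_n=\conv(V_n)$. A set of arrows is {\em admissible} if no node occurs
in it both as a tail and as a head. It is a {\em matching} if no two of
its arrows share a node. A {\em representation} of a point $x$ is a
convex combination $x=\sum_{v\in V_n}\lambda(v)\,v$, and its
{\em support} is the set of arrows $v$ with $\lambda(v)>0$.

Suppose that $\sum_i x_i=0$ and $\|x\|_1=2$, and put $I_x=\{i:x_i<0\}$
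and $J_x=\{j:x_j>0\}$. Then
$x=\sum_{i\in I_x,\,j\in J_x}|x_i|\,x_j\,(e_j-e_i)$ is a representation.
Hence $P_n$ is the $\ell_1$-ball of radius $2$ in the hyperplane
$\sum_i x_i=0$. A convex combination of arrows has norm $2$ exactly when
no cancellation occurs. Thus it lies on the boundary $\partial P_n$ if
and only if its support is admissible, and
\begin{equation}
\label{equation_support}
\text{every representation of $x\in\partial P_n$ is supported in
$I_x\times J_x$.}
\end{equation}

\subsection{Triangulations and matchings}

A simplicial complex on $V_n$ with admissible faces triangulates
$\partial P_n$ if and only if
\begin{equation}
\label{equation_criterion}
\text{each $x\in\partial P_n$ has exactly one representation whose
support is a face.}
\end{equation}
This only restates the definition. Existence says that the convex hulls
of the faces cover $\partial P_n$. Uniqueness says that the faces are
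affinely independent and that
$\conv(\sigma)\cap\conv(\tau)=\conv(\sigma\cap\tau)$ for any two faces
$\sigma$ and $\tau$.

\begin{lemma}
\label{lemma_cycle}
Let $\lambda\neq\mu$ be representations of a point $x\in\partial P_n$.
Then there are two distinct matchings with the same tails and the same
heads, one in the support of $\lambda$ and one in the support of $\mu$.
\end{lemma}
\begin{proof}
Color an arrow $v$ red if $\lambda(v)>\mu(v)$ and blue if
$\lambda(v)<\mu(v)$. By~\eqref{equation_support}, both $\lambda$ and
$\mu$ sum to $|x_k|$ over the arrows at a node $k$. So a node that meets
one color also meets the other. We may therefore walk indefinitely, from
$I_x$ to $J_x$ along red arrows and back along blue arrows. The first
repeated node closes an alternating cycle. Its red arrows and its blue
arrows are the two matchings.
\end{proof}

\section{The classification}
\label{section_classification}

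\subsection{Uniform flag complexes and the main theorem}

Two tails and two heads on four distinct nodes determine four arrows,
which are the vertices of a square. The two {\em diagonals} of the square
are the two matchings of these tails to these heads, and they have the
same vector sum. The {\em type} of the square is the word obtained by
reading its nodes in increasing order, with $T$ for a tail and $H$ for a
head. Table~\ref{table_diagonals} lists all twelve possibilities for a
matching with two arrows.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.7}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|ccl|ccl|}
\hline
Type & \multicolumn{3}{c|}{First diagonal}
     & \multicolumn{3}{c|}{Second diagonal}\\
\hline
$THTH$ & \arcs{1}{2}{3}{4} & $(a,b),(c,d)$ & does not nest
       & \arcs{1}{4}{3}{2} & $(a,d),(c,b)$ & nests\\
$HTHT$ & \arcs{2}{1}{4}{3} & $(b,a),(d,c)$ & does not nest
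       & \arcs{4}{1}{2}{3} & $(d,a),(b,c)$ & nests\\
$THHT$ & \arcs{1}{2}{4}{3} & $(a,b),(d,c)$ & does not cross
       & \arcs{1}{3}{4}{2} & $(a,c),(d,b)$ & crosses\\
$HTTH$ & \arcs{2}{1}{3}{4} & $(b,a),(c,d)$ & does not cross
       & \arcs{3}{1}{2}{4} & $(c,a),(b,d)$ & crosses\\
$TTHH$ & \arcs{1}{4}{2}{3} & $(a,d),(b,c)$ & nests
       & \arcs{1}{3}{2}{4} & $(a,c),(b,d)$ & crosses\\
$HHTT$ & \arcs{4}{1}{3}{2} & $(d,a),(c,b)$ & nests
       & \arcs{3}{1}{4}{2} & $(c,a),(d,b)$ & crosses\\
\hline
\end{tabular}
\medskip
\caption{The diagonals of the squares on the nodes $a<b<c<d$.}
\label{table_diagonals}
\end{table}

A simplicial complex is {\em flag} if its faces are the cliques of its
graph. In the language of~\cite{EHR}, a flag complex $\triangle_n$ on
$V_n$ is {\em permissible} if its faces are admissible forests, any two
arrows with a common tail or a common head form an edge, and exactly one
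diagonal of each square is an edge. It is {\em uniform} if the choice of
this diagonal depends only on the type of the square.

Such a complex is thus given by six {\em rules}, each selecting one
diagonal in a row of Table~\ref{table_diagonals} and rejecting the other.
{\em Its faces are the admissible sets that contain no rejected
diagonal.} We use only this description, which defines a complex
$\triangle_n$ for any six rules and any $n\geq1$. A phrase such as
``$THTH$ nests'' names the selected diagonal.

\begin{theorem}[Ehrenborg--Hetyei--Readdy]
\label{theorem_main}
For $n\geq5$, a permissible uniform flag complex $\triangle_n$ on $V_n$
triangulates $\partial P_n$ if and only if its rules belong to one of the
following three disjoint classes.
\begin{enumerate}
\item {\em The lex class:} neither $THTH$ nor $HTHT$ nests, and neither
$THHT$ nor $HTTH$ crosses.
\item {\em The revlex class:} $THTH$ and $HTHT$ nest, and $THHT$ and
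$HTTH$ cross.
\item {\em The Simion class:} one of $THTH$ and $HTHT$ nests and the
other does not; moreover, if $THHT$ and $HTTH$ both cross, then $TTHH$
and $HHTT$ both nest.
\end{enumerate}
\end{theorem}

Two linear symmetries of $P_n$ act on the rules and preserve each class.
The {\em dual} map $(i,j)\mapsto(j,i)$ exchanges the letters $T$ and $H$
in every rule. The {\em reflected dual} map
$(i,j)\mapsto(n+2-j,\,n+2-i)$ exchanges the rules for $THHT$ and $HTTH$
and fixes the other four. It sends forward arrows to forward arrows,
exchanging the roles of tails and heads.

\subsection{Necessary conditions}

The next two propositions prove the necessity part of
Theorem~\ref{theorem_main}. In both, $n\geq5$ and $\triangle_n$
triangulates $\partial P_n$. The first obstruction is the twisted prism
familiar from Sch\"onhardt's polyhedron~\cite{Schoenhardt}.

\begin{proposition}
\label{proposition_prism}
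If $THTH$ and $HTHT$ both nest, then $THHT$ and $HTTH$ both cross. If
neither of the former nests, then neither of the latter crosses.
\end{proposition}
\begin{proof}
By duality it suffices to treat $HTTH$. The six arrows in
$\{2,4\}\times\{1,3,5\}$ span a three-dimensional prism in
$\partial P_n$. Each row below partitions them into three diagonals:
\[
\begin{array}{ccc}
HTHT & THTH & HTTH\\[2pt]
\{(2,1),(4,3)\} & \{(2,3),(4,5)\} & \{(2,5),(4,1)\}\\
\{(2,3),(4,1)\} & \{(2,5),(4,3)\} & \{(2,1),(4,5)\}
\end{array}
\]
If the first assertion fails, the whole first row is rejected. If the
second fails, the whole second row is rejected. Either way a face
contains at most three of the six arrows. By~\eqref{equation_support}
and~\eqref{equation_criterion} the prism is then covered by finitely many
triangles, which is impossible.
\end{proof}

\begin{proposition}
\label{proposition_six}
If exactly one of $THTH$ and $HTHT$ nests, and $THHT$ and $HTTH$ both
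cross, then $TTHH$ and $HHTT$ both nest.
\end{proposition}
\begin{proof}
We use the examples of~\cite{EHR}. By duality assume that $THTH$ nests.
If $TTHH$ crosses, then
\[
\{(1,6),(3,2),(5,4)\}\quad\text{and}\quad\{(1,4),(3,6),(5,2)\}
\]
are faces. If $HHTT$ crosses, then
\[
\{(2,1),(4,3),(6,5)\}\quad\text{and}\quad\{(2,5),(4,1),(6,3)\}
\]
are faces. In each case two distinct faces have the same barycenter,
contradicting~\eqref{equation_criterion}.
\end{proof}

\section{The sufficiency part of the classification}
\label{section_sufficiency}

In this section $n\geq1$ is arbitrary, and we fix six rules belonging to
one of the three classes.

\subsection{Covering the boundary}

\begin{lemma}
\label{lemma_weight}
There is a weight function $w:V_n\to\mathbb{R}$ such that in every square
the selected diagonal has smaller total weight than the rejected one.
\end{lemma}
\begin{proof}
Attach signs $\alpha,\beta,\phi,\psi$ to the types $THHT$, $HTTH$,
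$TTHH$, $HHTT$, in this order. The sign is $+1$ if the first diagonal in
Table~\ref{table_diagonals} is selected and $-1$ otherwise. For a
constant $\gamma$ and a small $\varepsilon>0$, set
\begin{equation}
\label{equation_weight}
w(i,j)=
\begin{cases}
\gamma+\alpha j-\beta i+\varepsilon\phi\, ij & \text{if $i<j$,}\\
\varepsilon\psi\, ij & \text{if $i>j$.}
\end{cases}
\end{equation}
On the nodes $a<b<c<d$, the weight of the second diagonal minus the
weight of the first is
\begin{align*}
THTH&:\ \beta c-\alpha b-\gamma+O(\varepsilon), &
HTHT&:\ \alpha c-\beta b+\gamma+O(\varepsilon),\\
THHT&:\ \alpha(c-b)+O(\varepsilon), &
HTTH&:\ \beta(c-b)+O(\varepsilon),\\
TTHH&:\ \varepsilon\phi(b-a)(d-c), &
HHTT&:\ \varepsilon\psi(b-a)(d-c).
\end{align*}
We need this difference to be positive when the first diagonal is
selected and negative otherwise. For small $\varepsilon$ this holds for
the last four types. In the lex class $\alpha=\beta=1$, and in the revlex
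class $\alpha=\beta=-1$, so in both classes $\gamma=0$ works for the
first two types. In the Simion class take $\gamma=2n+2$ if $THTH$ nests
and $\gamma=-(2n+2)$ if $HTHT$ nests.
\end{proof}

\begin{proposition}
\label{proposition_cover}
Every $x\in\partial P_n$ has a representation whose support is a face of
$\triangle_n$.
\end{proposition}
\begin{proof}
The representations of $x$ form a nonempty compact set. Choose one that
minimizes $\sum_v\lambda(v)w(v)$. Its support is admissible. If the
support contained a rejected diagonal, we could subtract a small
$\delta>0$ from the coefficients of its two arrows and add $\delta$ to
those of the other diagonal of that square. This preserves $x$ and lowers
the weight, a contradiction.
\end{proof}

\subsection{Uniqueness of matchings}

Let $\sigma\in\triangle_n$ be a matching with tail set $I$ and head
set~$J$. We call the tails and heads of its forward arrows {\em forward
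tails} and {\em forward heads}. The {\em span} of an arrow is the closed
real interval between its ends, and the arrow {\em covers} the points of
its span. For $t\in\mathbb{R}\setminus\mathbb{Z}$ let
\[
h(t)=|\{i\in I:i<t\}|-|\{j\in J:j<t\}|.
\]
This function depends only on $I$ and $J$. Counting one arrow of $\sigma$
at a time gives
\begin{equation}
\label{equation_height}
\begin{split}
h(t)={}&\#\{\text{forward arrows covering }t\}\\
       &-\#\{\text{backward arrows covering }t\}.
\end{split}
\end{equation}

\begin{lemma}
\label{lemma_forward}
The sets $I$ and $J$ determine which nodes lie on forward arrows of
$\sigma$ and which lie on backward arrows.
\end{lemma}
\begin{proof}
{\em The lex class.} By Table~\ref{table_diagonals}, arrows of opposite
directions have disjoint spans. So $h$ is positive on forward spans and
negative on backward spans. Since $h$ jumps by $\pm1$ at a node
$k\in I\cup J$, this node lies on a forward arrow if and only if
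$h(k-\frac12)+h(k+\frac12)>0$.

\smallskip
{\em The revlex class.} By Table~\ref{table_diagonals}, no two arrows
have disjoint spans. So the left ends of the arrows are the $|I|$
smallest elements of $I\cup J$. The forward tails are the tails among
these nodes, and the forward heads are the heads among the others.

\smallskip
{\em The Simion class.} By duality assume that $THTH$ nests and $HTHT$
does not. These two rules say:
\begin{itemize}
\item[(A)] Every forward tail precedes every forward head.
\item[(B)] No backward arrow covers both ends of a forward arrow.
\end{itemize}
A backward arrow covering only the tail of a forward arrow crosses it in
type $HTTH$, and one covering only the head crosses it in type $THHT$.
Together with~(B), this gives:
\begin{itemize}
\item[(C)] If $HTTH$ does not cross, no backward arrow covers a forward
tail. If $THHT$ does not cross, no backward arrow covers a forward head.
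\end{itemize}

We first show that the number $m$ of forward arrows equals $\max h$.
We have $h\leq m$ by~\eqref{equation_height}, and $h(\frac12)=0$, so we
may assume $m\geq1$. Let $p$ be the largest forward tail and $q$ the
smallest forward head. By~(A), $p<q$ and all $m$ forward arrows cover
$[p,q]$. It suffices to find a point of $[p,q]$ covered by no backward
arrow, since then $h=m$ at nearby non-integer points of $[p,q]$. If
$HTTH$ or $THHT$ does not cross, then $p$ or $q$ is such a point by~(C).
Otherwise $TTHH$ and $HHTT$ nest, by the definition of the class. Then
the forward arrows are pairwise nested, so $(p,q)\in\sigma$. Also the
maximal backward spans are pairwise disjoint closed intervals. None of
them contains $[p,q]$, by~(B), so their union does not contain it either.
Thus $m=\max h$.

Now let $i_1<\cdots<i_m$ be the forward tails. If $HTTH$ crosses, then
the tail of a backward arrow cannot precede a forward tail, so
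$i_1,\ldots,i_m$ are the $m$ smallest elements of $I$. If $HTTH$ does not
cross, then (A), (C) and~\eqref{equation_height} give
$h(i_r+\frac12)=r$, while $h(t)<r$ for $t<i_r$. So $i_r$ is the node at
which $h$ first jumps to~$r$. In both cases $I$ and $J$ determine the
forward tails. Applying this to the reflected dual shows that they
determine the forward heads.
\end{proof}

\begin{proposition}
\label{proposition_unique}
At most one matching in $\triangle_n$ has a given tail set $I$ and head
set $J$.
\end{proposition}
\begin{proof}
Let $\sigma\neq\emptyset$ be such a matching. It suffices to determine
one of its arrows from $I$ and $J$, since we can then delete this arrow
and use induction. By Lemma~\ref{lemma_forward} we know the forward tails
and heads, and by duality we may assume that there are some. Let $q$ be
the smallest forward head and let $(i,q)\in\sigma$. Any other forward
arrow with tail $i'<q$ forms a pair of type $TTHH$ with $(i,q)$. This
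pair nests if $i'<i$ and crosses if $i'>i$. Hence, among the forward
tails less than $q$, the node $i$ is the largest if $TTHH$ nests and the
smallest if $TTHH$ crosses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
Necessity is Propositions~\ref{proposition_prism}
and~\ref{proposition_six}. Conversely, let the rules belong to one of the
three classes. Each point of $\partial P_n$ has a representation
supported on a face by Proposition~\ref{proposition_cover}, and it has
only one by Lemma~\ref{lemma_cycle} and
Proposition~\ref{proposition_unique}. This is~\eqref{equation_criterion}.
\end{proof}

\section{Regularity and the refined face count}
\label{section_consequences}

Let $\triangle_n$ belong to one of the three classes. Its cone with apex
at the origin triangulates $P_n$. A triangulation is {\em regular} if its
vertices can be lifted to heights so that its simplices are the
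projections of the lower faces of the lifted polytope.

\begin{corollary}
\label{corollary_regular}
The cone over $\triangle_n$ is a regular triangulation of $P_n$.
\end{corollary}
\begin{proof}
Give the origin height $0$ and each arrow $v$ height $K+w(v)$, where
$K>3\max|w|$. Write $x\in P_n$ as a convex combination of the origin and
the arrows with least total height. Its support cannot contain both
$(i,j)$ and $(j,k)$, because trading them for the points $e_k-e_i$ and
$0$ would lower the height. It contains no rejected diagonal, as in
Proposition~\ref{proposition_cover}. So it is the unique combination for
$x$ that is supported on a face of the cone. A set of vertices lifts into
a lower face exactly when the uniform combination on it has least height
for its barycenter. By the above, this happens exactly when the set is a
face of the cone.
\end{proof}

Let $f_{r,s}$ be the number of faces of $\triangle_n$ with $r$ forward
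and $s$ backward arrows. Duality exchanges $r$ and $s$, so in the Simion
class we assume that $THTH$ nests. The next statement is obtained
in~\cite{EHR} by computing generating functions. We deduce it from a
two-variable form of the lattice point count in~\cite{ABHPS}.

\begin{corollary}[Ehrenborg--Hetyei--Readdy]
The numbers $f_{r,s}$ depend only on $n$ and on the class of
$\triangle_n$.
\end{corollary}
\begin{proof}
Let $z\in\mathbb{Z}^{n+1}$ have coordinate sum $0$ and $\|z\|_1=2k>0$.
Replace each node $i$ by $|z_i|$ consecutive copies, which are tails if
$z_i<0$ and heads if $z_i>0$. Apply Section~\ref{section_sufficiency} to
these $2k$ nodes with the same six rules. A matching of all the tails to
the heads with least weight contains no rejected diagonal. The proof of
Lemma~\ref{lemma_forward} computes its number $m(z)$ of forward arrows by
a recipe that depends only on the class.

Merging the copies yields a multiset of $k$ arrows with sum $z$, of which
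$m(z)$ are forward. Its support is a face of $\triangle_n$, since two
arrows that still have four distinct ends keep their relative position.
By~\eqref{equation_criterion} applied to $z/k$, it is the only multiset
with sum $z$ that is supported on a face. Counting all multisets
supported on faces, and setting $m(0)=0$, we get
\[
\sum_{r,s}f_{r,s}
\Bigl(\frac{x}{1-x}\Bigr)^{r}\Bigl(\frac{y}{1-y}\Bigr)^{s}
=\sum_{z}x^{m(z)}\,y^{\|z\|_1/2-m(z)},
\]
where $z$ runs over the integer vectors with coordinate sum $0$. The
right-hand side depends only on $n$ and the class, and it determines the
numbers $f_{r,s}$.
\end{proof}

\section{Concluding remarks}

Of the $64$ choices of rules, $34$ give triangulations. For $n\geq5$, the
other $30$ fail in one of two ways: $24$ leave part of a prism uncovered,
and $6$ contain two triangles with a common barycenter. It is shown
in~\cite{EHR} that the $34$ triangulations form fifteen isomorphism
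classes. That separate result, and the explicit formulas for $f_{r,s}$,
are not reproved here.

The final section of~\cite{EHR} singles out three triangulations for which
no pulling order was apparent, and suggests studying their geometry.
Corollary~\ref{corollary_regular} shows that all three are regular. Our
argument does not decide whether they are pulling triangulations.

\end{document}
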